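\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}
\title{Learning Probability Distributions with Ultraviolet Divergent Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $N$ points are scattered in the plane according to an unknown distribution. Can a free field serve as the prior from which this distribution is learned? A prior that penalizes $\alpha$ derivatives in $D$ dimensions is ultraviolet finite only if $2\alpha>D$, and this has been taken as the limit of the field theoretic approach. We prove that learning succeeds whenever $4\alpha>D$, and find the leading behavior, with exact coefficients, of the probability of the data, the smoothness that the data select, and the error of the estimate. The free field thus works in two dimensions with no cutoff, and in three dimensions with a cutoff that drops out of the answer.
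\end{abstract}

\maketitle

When we look at a map of the trees in a forest, or at a catalog of galaxies, the eye replaces the points by a smooth density. To do this deliberately we must say in advance what sort of densities we expect. Bialek, Callan and Strong \cite{bcs} observed that such a prior is a scalar field theory, that inferences from $N$ samples are fixed by its $N$-point function, and that fluctuations supply an Occam factor through which the data choose their own smoothing scale. For an action with $\alpha$ derivatives in $D$ dimensions, their semiclassical calculation gave errors of order $N^{-\mu}$, with $\mu=\alpha/(2\alpha+D)$. But they required $2\alpha>D$, since otherwise the field has infinite variance at a point. This bars the simplest prior, the free field with $\alpha=1$, from both the forest and the sky. Is the restriction necessary?

Later field theoretic work kept the condition \cite{nb}, and the need to raise $\alpha$ along with $D$ has been singled out as a basic weakness of the approach \cite{kinney}. In statistics these priors are called logistic Gaussian processes \cite{lgp}. Rates of convergence have been proved when the field has bounded samples \cite{vv}, and Rousseau and Szab\'o \cite{rs} have found the rate that results when the scale of the prior is learned from the data, up to a factor that diverges arbitrarily slowly. Sharper results are known for linear problems with Gaussian noise, where the functional integral can be done exactly \cite{linear}. As far as we know, none of this work treats density estimation with $2\alpha\le D$. The usual strategy is to show that densities drawn from the posterior are close to the truth, and at $2\alpha=D$ the distributions drawn from the posterior do not have densities at all. We will see that their average converges nonetheless.

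As in Refs.~\cite{nb,kinney} we work in a periodic box of unit volume, so that wavevectors are $k\in2\pi\mathbb Z^D$. For any real $\alpha>0$ write $|v|_\alpha^2=\sum_k|k|^{2\alpha}|\hat v_k|^2$, with inner product $(u,v)_\alpha$. The prior is a Gaussian field with action $\frac\kappa2|\phi|_\alpha^2$ and covariance
\begin{equation}
C(x)=\frac1\kappa\sum_{0<|k|\le\Lambda}\frac{e^{ik\cdot x}}{|k|^{2\alpha}} .
\end{equation}
In terms of the length $\ell$ of Ref.~\cite{bcs}, the stiffness is $\kappa=\ell^{2\alpha-D}$. The candidate distributions are
\begin{equation}
Q(dx)=\frac{M(dx)}{\int M},\qquad M(dx)=e^{\phi(x)-C(0)/2}\,dx .
\end{equation}
The problem is governed by the ratio $s=D/2\alpha$, and we assume $0<s<2$. It is convenient to define
\begin{equation}
m=N^{s/(1+s)},\qquad \xi=m^{-1/D},\qquad\text{so that}\quad m/N=\xi^{2\alpha}.
\end{equation}
For $s\le1$ we set $\Lambda=\infty$. For $1<s<2$ we allow any sequence of cutoffs with
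\begin{equation}
\Lambda\xi\to\infty,\qquad \Lambda^{D-2\alpha}=O(m).
\label{window}
\end{equation}
The choice $\Lambda=N^{1/D}$, of order one mode per sample, always qualifies. Finally we average over $\kappa\ge1$ with a fixed prior $\pi$. We ask only that $\ln\pi([a\kappa,b\kappa])=o(\kappa)$ as $\kappa\to\infty$ for all $0<a<b$, as is true of any power law.

At $s=1$ the covariance has a logarithmic singularity, $C(x)=(Dv_D/\kappa)\ln(1/|x|)+O(1)$, where $v_D<1$ is the volume of the unit ball divided by $(2\pi)^D$. For $\kappa\geq1$ the limit $\Lambda\to\infty$ of $M$ still exists. It is a nonzero, singular random measure known as Gaussian multiplicative chaos \cite{gmc}. In this case, as in the others, a shift of $\phi$ by a function $h$ of finite action multiplies $M$ by $e^h$, and for any functional $\Psi\ge0$,
\begin{equation}
\Big\langle\int M(dx)\,\Psi(x,M)\Big\rangle=\int dx\,\big\langle\Psi(x,e^{C(\cdot-x)}M)\big\rangle .
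\label{shift}
\end{equation}
Iterating this identity shows that $\langle Q(dx_1)\cdots Q(dx_N)\rangle$ has a density $Z_\kappa(x_1,\dots,x_N)$. With $Z=\int\pi(d\kappa)Z_\kappa$, the Bayesian estimate of the distribution is therefore an ordinary function,
\begin{equation}
Q_{\rm est}(x)=\frac{Z(x_1,\dots,x_N,x)}{Z(x_1,\dots,x_N)} .
\end{equation}

Let the samples be drawn independently from $P(x)$, and let $\E$ denote the average over samples. We assume that $P$ is continuous, positive and not uniform, and that $\cE=|\ln P|_\alpha^2$ is finite. Define free energies by $Z_\kappa=e^{-F_\kappa}\prod_iP(x_i)$ and $Z=e^{-F}\prod_iP(x_i)$, and put
\begin{equation}
\cF(t)=\frac{t\,\cE}2+\frac{c}{t^{s}}\int dx\,P^s,\qquad c=\frac{v_D}2\,\Gamma(s)\Gamma(2-s).
\end{equation}
This function has a unique minimum $t_*$, which corresponds to the stiffness
\begin{equation}
\kappa_*=t_*m=N^{s/(1+s)}\left[\frac{2sc\int dx\,P^s}{\cE}\right]^{1/(1+s)} .
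\label{kstar}
\end{equation}
We will prove three things about the limit $N\to\infty$. First, for every $t>0$,
\begin{equation}
\E\,|F_{tm}/m-\cF(t)|\to0,\qquad \E\,|F/m-\cF(t_*)|\to0 .
\label{free}
\end{equation}
Second, for every $\epsilon>0$, the posterior weight of $|\kappa/\kappa_*-1|>\epsilon$ is exponentially small in $m$, with probability tending to one. Third, the error of the estimate obeys
\begin{equation}
\frac{4N}{\kappa_*\cE}\int dx\,\big(\sqrt{Q_{\rm est}}-\sqrt P\big)^2\to1\quad\text{in probability}.
\label{error}
\end{equation}

We begin with $\kappa\ge\tau m$, for a fixed $\tau>0$, and return to softer priors later. Choose a large number $K$ and split the field at $|k|=K/\xi$. The low modes, together with the constants, span a space $V$ of dimension $d+1=O(K^Dm)$. The high modes $\phi_H$ have covariance $H(x)$ and normal ordered exponential $M_H$. Two small parameters will appear,
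\begin{equation}
\delta=K^{-2\alpha}\le\tfrac14,\qquad \epsilon_K=K^{D-4\alpha}.
\end{equation}
The letter $A$ stands for constants that may change from line to line. They can depend on $P$, $\alpha$, $D$, $\tau$ and the constant in Eq.~(\ref{window}), and on other parameters only as shown by subscripts. The symbol $o(m)$ refers to $N\to\infty$ with all parameters fixed. Convolution with $NH$ has operator norm at most $\delta/\tau$. Furthermore, if $B_p=e^{pH}-1-pH\ge0$, then for each $p\geq1$ and large $N$ \cite{high},
\begin{equation}
N^2\int H^2\le A\epsilon_Km,\qquad N^2\int B_p\le A_p\epsilon_Km .
\label{Hsmall}
\end{equation}
These bounds involve the square of the covariance rather than its value at the origin, which is why $4\alpha>D$ will be enough.

The normalization of $Q$ can be traded for a constant mode $\lambda$ by the identity $X^{-N}=[N^N/\Gamma(N)]\int d\lambda\,e^{N\lambda-Ne^\lambda X}$, as in Ref.~\cite{kinney}. Applying Eq.~(\ref{shift}) to the high modes, as is done in Liouville theory \cite{liouville}, we obtain the exact formula
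\begin{align}
e^{-F_\kappa}&=a_N\int_VD\phi_L\;n_\kappa\exp\Big[-\frac\kappa2|\phi_L|_\alpha^2+I\Big],
\label{exact}\\
I&=N+\sum_i\psi(x_i)+\sum_{i<j}H(x_i-x_j)+\ln\cL(Pe^{\psi+U}).
\end{align}
Here $\psi=\phi_L-\ln P$, $U(x)=\sum_iH(x-x_i)$, and
\begin{equation}
\cL(r)=\Big\langle\exp\Big[-N\int r\,dM_H\Big]\Big\rangle .
\end{equation}
The constant mode has Lebesgue measure, $n_\kappa\propto\kappa^{d/2}$ normalizes the Gaussian weight of the other $d$ modes, and $a_N=N^Ne^{-N}/\Gamma(N)$ is of order $\sqrt N$.

All of the ultraviolet difficulty is now in $\cL$, and we can bound it from both sides. Let $r>0$ be such that $r$ and $\ln r$ are integrable, and let $\langle\cdots\rangle_r$ be the average in the ensemble reweighted by $\exp[-N\int r\,dM_H]$. By Eq.~(\ref{shift}), the mean density of $rM_H$ in this ensemble is
\begin{equation}
\rho(x)=r(x)\,\frac{\cL(re^{H(\cdot-x)})}{\cL(r)}
=r(x)\Big\langle\exp\Big[-N\int(e^{H(\cdot-x)}-1)\,r\,dM_H\Big]\Big\rangle_r .
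\label{rho}
\end{equation}
Jensen's inequality then gives
\begin{equation}
\ln(r/\rho)\le N(H+B_1)*\rho .
\label{jensen}
\end{equation}
Next, $\ln\cL(r)=-N\int\rho-S$, where $S$ is the entropy of the reweighted ensemble relative to the Gaussian one. For any random variable $X$ we have $S\ge\langle X\rangle_r-\ln\langle e^X\rangle$. Take $X=-N\int\sigma\phi_H$, with $\sigma$ bounded away from zero and infinity. Gaussian integration by parts gives $\langle\int\sigma\phi_H\rangle_r=-N\int\sigma(H*\rho)$, and so
\begin{equation}
S\ge N^2\int\sigma(H*\rho)-\frac{N^2}2\int\sigma(H*\sigma).
\label{entropy}
\end{equation}
Let $\cD(\sigma\|\rho)=\int[\sigma\ln(\sigma/\rho)-\sigma+\rho]\ge0$, and use this definition to eliminate $\int\rho$. When we combine Eqs.~(\ref{jensen}) and (\ref{entropy}) the terms in $H*\rho$ cancel, leaving
\begin{equation}
\ln\cL(r)\le N\int\Big(\sigma\ln\frac\sigma r-\sigma\Big)+\frac{N^2}2\int\sigma(H*\sigma)
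+N^2\int\sigma(B_1*\rho)-N\cD(\sigma\|\rho).
\label{key}
\end{equation}
The first two terms are the classical free energy in its dual form. The third bounds the whole effect of the fluctuations, and is controlled by Eq.~(\ref{Hsmall}). In the other direction we use the Gibbs variational principle, with the free field shifted by $-NH*P$ as the trial ensemble:
\begin{equation}
\ln\cL(r)\ge-N\int r\,e^{-NH*P}-\frac{N^2}2\int P(H*P).
\label{gibbs}
\end{equation}

To apply these bounds, introduce the inner product $(u,v)_N=N\int Puv$, with norm $\|\cdot\|_N$, and three measures of the sampling noise,
\begin{gather}
\zeta(v)=\sum_iv(x_i)-N\int Pv,\qquad W=U-NH*P,\nonumber\\
G=\sum_{i<j}H(x_i-x_j)-N\int PU+\frac{N^2}2\int P(H*P).
\end{gather}
We have $\E W=0$, $\E\|W\|_N^2\le A\epsilon_Km$ and $\E G^2=O(m)$ \cite{pairs}. With $r=Pe^{\psi+U}$, Eq.~(\ref{gibbs}) becomes
\begin{equation}
I\ge\zeta(\psi)+G-N\int P\,(e^{\psi+W}-1-\psi-W).
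\label{Ilow}
\end{equation}
In Eq.~(\ref{key}) we put $\sigma=P(1+y)$, for any function with $|y|\le2\delta$. Then $(1+y)\ln(1+y)-y\le(\frac12+\delta)y^2$, and $N^2\int Py\,(H*Py)\le A\delta\|y\|_N^2$. The pointwise inequality $\sigma\ln(\sigma/\rho)-\sigma+\rho/2\ge-\sigma\ln2$ shows that $\int\rho\le2\cD+3$. The term in $B_1$ is therefore at most $A\epsilon_Km+N\cD/2$ for large $N$, and
\begin{equation}
I\le\zeta(\psi)+G-(y,\psi+W)_N+(\tfrac12+A\delta)\|y\|_N^2+A\epsilon_Km-\frac N2\cD(\sigma\|\rho).
\label{Iup}
\end{equation}
We are free to choose $y$ differently for each $\phi_L$ and each set of data.

The low modes are best described in a basis $w_0=N^{-1/2},w_1,\dots,w_d$ of $V$ that is orthonormal for $(\cdot,\cdot)_N$ and orthogonal for $(\cdot,\cdot)_\alpha$. For $t$ in a fixed interval $[\tau,T]$ and $j\ge1$, let $\nu_j=1/(tm|w_j|_\alpha^2)$. This is the signal to noise ratio of mode $j$ when $\kappa=tm$, since the variables $\zeta_j=\zeta(w_j)$ are uncorrelated with zero mean and unit variance. If $\Phi$ is continuous on $[0,\infty)$ and grows at most logarithmically, then \cite{weyl}
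\begin{equation}
\frac1m\sum_{j=1}^d\Phi(\nu_j)\to\int dx\int_{|q|\le K}\frac{d^Dq}{(2\pi)^D}\,\Phi\Big(\frac{P(x)}{t|q|^{2\alpha}}\Big).
\label{weyl}
\end{equation}
From now on we take
\begin{equation}
\Phi(\nu)=\frac12\Big[\ln(1+\nu)-\frac\nu{1+\nu}\Big],\qquad\Phi'(\nu)=\frac{\nu}{2(1+\nu)^2}.
\end{equation}
As $K\to\infty$ the right side of Eq.~(\ref{weyl}) becomes $v_Dt^{-s}\int P^s\int_0^\infty d\nu\,\nu^{-s}\Phi'(\nu)=ct^{-s}\int P^s$, with corrections of order $\epsilon_K$. In the same way $m^{-1}\sum_j\nu_j^2/(1+\nu_j)^2$ tends to $2sct^{-s}\int P^s$, which equals $t_*\cE$ at $t=t_*$.

We expand around a smoothed version $f$ of $\ln P$, corrected by the linear response $u$ to the noise:
\begin{equation}
\phi_L=f+u+\chi,\qquad u=\sum_{j=1}^d\frac{\nu_j}{1+\nu_j}\zeta_jw_j .
\end{equation}
The function $u$ solves
\begin{equation}
(u,v)_N+tm(u,v)_\alpha=\zeta(v)\quad\text{for all }v\in V.
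\label{linear}
\end{equation}
We can choose $f\in V$ \cite{smooth} so that $|f|_\alpha^2\to\cE$, and so that both
\begin{equation}
h=f-\ln P\quad\text{and}\quad y_0=-t\xi^{2\alpha}P^{-1}(-\nabla^2)^\alpha f
\end{equation}
tend to zero uniformly and have $\|\cdot\|_N^2=o(m)$. Notice that $\psi=h+u+\chi$ and $(y_0,v)_N=-tm(f,v)_\alpha$. Simple moment estimates \cite{moments} show that $\sup_x|u|\to0$ in probability. They also show that in
\begin{equation}
\|u\|_N^2=\sum_j\frac{\nu_j^2\zeta_j^2}{(1+\nu_j)^2},\qquad
\|u\|_N^2+tm|u|_\alpha^2=\sum_j\frac{\nu_j\zeta_j^2}{1+\nu_j}
\label{quad}
\end{equation}
we may replace $\zeta_j^2$ by one, with an error that is $o(m)$ in probability. All of this is uniform in $\tau\le t\le T$.

An upper bound on the free energy at $\kappa=tm$ comes from the variational principle applied to Eq.~(\ref{exact}). As trial ensemble, let the coefficients of $\chi$ in the basis $w_j$ be independent centered Gaussians with variances $\nu_j/(1+\nu_j)$, and unit variance for $j=0$. Its entropy relative to the prior is $\frac\kappa2|f+u|_\alpha^2+\sum_j\Phi(\nu_j)+O(\ln N)$. We bound $I$ by Eq.~(\ref{Ilow}) and average over both $\chi$ and the data. At each $x$, $u$ is a sum of $N$ independent centered terms of size $O(m/N)$, so that $\ln\E e^{pu}\le\frac12p^2[1+o(1)]\E u^2$. Similarly $\ln\E e^{p'W}\le NB_{p'}*P$. H\"older's inequality, with $1/p+1/p'=1$, then gives
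\begin{equation}
\ln\E e^{\psi+W}\le h+\tfrac12\E\chi^2+\tfrac p2[1+o(1)]\E u^2+A_p\epsilon_Km/N .
\end{equation}
Every term on the right tends to zero uniformly in $x$, and $\E(\psi+W)=h$. Hence
\begin{equation}
N\int P\,\E(e^{\psi+W}-1-\psi-W)\le\tfrac12\E\|\chi\|_N^2+\tfrac p2\E\|u\|_N^2+A_p\epsilon_Km+o(m).
\end{equation}
By Eqs.~(\ref{linear}) and (\ref{quad}), the average of $\frac\kappa2|u|_\alpha^2-\zeta(u)+\frac12\|u\|_N^2+\frac12\|\chi\|_N^2$ is exactly $1/2$. Since $\E\|u\|_N^2\le Am$, we are left with
\begin{equation}
\E F_{tm}\le\tfrac12tm\cE+\sum_j\Phi(\nu_j)+A(p-1)m+A_p\epsilon_Km+o(m).
\end{equation}
Let $N\to\infty$, then $K\to\infty$, then $p\to1$. Uniformly for $\tau\le t\le T$, we find
\begin{equation}
\E F_{tm}\le m\cF(t)+o(m).
\label{upper}
\end{equation}

The lower bound must hold against all configurations of the field, including those far from the classical one. We use Eq.~(\ref{Iup}) with $y=b+z$, where $b=u+y_0$ and $|z|\le\delta$. This is allowed because $|b|\le\delta$ everywhere, with probability tending to one. Equation (\ref{linear}) and the definition of $y_0$ give
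\begin{equation}
\zeta(u+\chi)-(b,u+\chi)_N-\frac{tm}2|\phi_L|_\alpha^2=\frac{tm}2\big(|u|_\alpha^2-|f|_\alpha^2-|\chi|_\alpha^2\big).
\end{equation}
The terms containing $z$ are at most $-(z,\chi+g)_N+\|z\|_N^2/2\theta+2A\delta\|b\|_N^2$, where $g=h+W-y_0$ and $\theta=1/(1+4A\delta)$. The best choice is $z=\omega'(\chi+g)$, where
\begin{equation}
\omega(v)=\max_{|z|\le\delta}\,[zv-z^2/2\theta].
\end{equation}
This function is even and convex, has $\omega''\le1$, and equals $\theta v^2/2$ for $|v|\le\delta$. Collecting terms, for any $\kappa\ge\tau m$ and $\tau\le t\le T$,
\begin{align}
I-\frac{tm}2|\phi_L|_\alpha^2\le{}&-\frac{tm}2|f|_\alpha^2+\frac12\sum_j\frac{\nu_j\zeta_j^2}{1+\nu_j}+R\nonumber\\
&-\frac{tm}2|\chi|_\alpha^2-N\int P\,\omega(\chi+g)-\frac N2\cD(\sigma\|\rho),
\label{master}
\end{align}
where the remainder does not depend on $\chi$:
\begin{equation}
R=G+\zeta(h)-(b,h+W)_N+\tfrac12(\|b\|_N^2-\|u\|_N^2)+A\delta\|b\|_N^2+A\epsilon_Km .
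\end{equation}
We know that $G$ and $\zeta(h)$ are $o(m)$ in probability, and that $\|u\|_N^2\le Am$ with probability tending to one. By Markov's inequality, $\|W\|_N^2\le\epsilon_K^{1/2}m$ except with probability $A\epsilon_K^{1/2}$. Outside these exceptional events,
\begin{equation}
R\le A(\delta+\epsilon_K^{1/4})m .
\label{R}
\end{equation}
The bound holds for all $\kappa$ and $t$ at once, because $G$ and $W$ are proportional to $1/\kappa$ and $\|u\|_N$ decreases with $t$. Its constant does not depend on $T$.

Now set $\kappa=tm$. The integral that remains is
\begin{equation}
Y(g)=\int_VD\chi\;n_\kappa\exp\Big[-\frac\kappa2|\chi|_\alpha^2-N\int P\,\omega(\chi+g)\Big].
\end{equation}
It is an even function of $g$, and is log-concave by Pr\'ekopa's theorem \cite{bl}, so $Y(g)\le Y(0)$. In the ensemble defined by $Y(0)$, the field satisfies $\sup|\chi|\le\delta$ with probability tending to one \cite{small}. In this region the action is quadratic. Thus, for large $N$,
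\begin{equation}
Y(g)\le Y(0)\le2\sqrt{2\pi/\theta N}\,\prod_j(1+\theta\nu_j)^{-1/2}.
\end{equation}
Replacing $\theta$ by one changes the logarithm of the product by at most $A\delta\sum_j\nu_j/(1+\nu_j)$. According to Eq.~(\ref{weyl}) this is asymptotically no more than $AmK^{-2\alpha}\int_{|q|\le K}d^Dq\,\min(1,|q|^{-2\alpha})$, and the coefficient of $m$ vanishes as $K\to\infty$ because $4\alpha>D$.

Let $p_t(\chi)$ be the integrand of $Y(g)$ divided by $Y(0)$, so that $\int D\chi\,p_t\le1$. We have shown that for any $\epsilon>0$ and any sufficiently large $K$, chosen independently of $T$, the integrand of Eq.~(\ref{exact}) obeys
\begin{equation}
a_Nn_\kappa\,e^{I-\frac\kappa2|\phi_L|_\alpha^2}\le e^{-m\cF(t)+\epsilon m}\;p_t(\chi)\;e^{-N\cD(\sigma\|\rho)/2}.
\label{integrand}
\end{equation}
For large $N$ this holds with probability at least $1-\epsilon$, simultaneously for all $\phi_L$ and all $\tau\le t\le T$. Integrating over $\chi$ gives $F_{tm}\ge m\cF(t)-\epsilon m$, which matches Eq.~(\ref{upper}).

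Could a much stiffer or much softer prior do better? We show that for any $L$ we can choose $\tau$ and $T$ so that these priors contribute at most $e^{-Lm}$ to $e^{-F}$. For $\kappa\ge Tm$, use Eq.~(\ref{master}) with $t=T/2$, and drop the terms in $|\chi|_\alpha^2$ and $\cD$. By Jensen's inequality, the integral over the constant mode is at most $\int d\lambda\,e^{-N\omega(\lambda)}=O(1)$. The other modes are left with the weight $n_\kappa\exp[-\frac12(\kappa-tm)|\phi_L|_\alpha^2]$, whose integral is at most $2^{d/2}$. Therefore $F_\kappa\ge(T\cE/4-A_K)m$, on the same set of data as before, and we need only make $T$ large.

For $1\le\kappa\le\tau m$ the field can be strongly fluctuating, and we use a testing argument of a familiar kind \cite{ggv}. In this paragraph and the next, constants are independent of $\tau$. Place $n=\lfloor1/J\xi\rfloor^D$ cubes $c_j$ of side $\xi$ on a regular lattice, with $J\geq2$ a constant to be fixed shortly, and let $\hat P(c_j)$ be the fraction of samples in $c_j$. If the samples come from any distribution $Q$, then Hoeffding's inequality, applied to each choice of signs, gives
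\begin{equation}
{\rm Prob}\Big[\sum_j|\hat P(c_j)-Q(c_j)|>a\xi^\alpha\Big]\le2^me^{-a^2m/2}.
\end{equation}
Choose $a$ so that the right side is below $e^{-(L+1)m}$. The event $\Omega$ that $\sum_j|\hat P(c_j)-P(c_j)|\le a\xi^\alpha$ then has probability tending to one under $P$. Since $\E[1_\Omega e^{-F_\kappa}]$ is the probability of $\Omega$ when the data are drawn from $Z_\kappa$,
\begin{equation}
\E[1_\Omega e^{-F_\kappa}]\le e^{-(L+1)m}+{\rm Prob}_{\rm prior}\Big[\sum_j|Q(c_j)-P(c_j)|\le2a\xi^\alpha\Big].
\label{soft}
\end{equation}
The event on the right requires that $|\ln[Q(c_j)/P(c_j)]|\le A_a\xi^\alpha$ for some set of $\lceil n/2\rceil$ cubes. There are at most $2^n$ such sets. Fix one, and single out one of its cubes as a reference.

To each of the other cubes in the set attach a bump $\eta_j\ge0$, obtained by scaling by $\xi$, translating and periodizing a fixed Schwartz function with compactly supported Fourier transform. We can arrange that $\eta_j\ge1$ on $c_j$ and, by taking $J$ large, that on any cube the bumps attached to other cubes sum to at most $1/4$. Up to a constant, write $\phi=\sum_j\beta_j\eta_j+\phi_\perp$, with $\phi_\perp$ independent of the $\beta_j$. The $\beta_j$ are Gaussian with inverse covariance $\kappa(\eta_i,\eta_j)_\alpha$. By Hadamard's inequality their density is at most $\prod_j\sqrt\kappa\,|\eta_j|_\alpha$, and each factor is at most $A\sqrt\tau\,\xi^{-\alpha}$. Suppose that, at fixed $\phi_\perp$, we change the $\beta_j$, and that the largest change has magnitude $\Delta$ and occurs at $c_j$. The logarithm of the ratio of $Q(c_j)$ to the mass of the reference cube then moves by at least $3\Delta/4-\Delta/4$. (This also shows that the bumps are linearly independent modulo constants.) The allowed values of the $\beta_j$ thus lie in a box of side $8A_a\xi^\alpha$, and the last term in Eq.~(\ref{soft}) is at most
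\begin{equation}
2^n\big(A_a\sqrt\tau\big)^{\lceil n/2\rceil-1}.
\end{equation}
Since $n$ is proportional to $m$, this is below $e^{-(L+1)m}$ for small enough $\tau$. Averaging over $\pi$ and using Markov's inequality, we find that soft priors contribute at most $e^{-Lm}$, with probability tending to one.

We can now integrate over $\kappa$, choosing $L>\cF(t_*)+1$, then $\tau$, $K$ and $T$ in this order. The bounds on the three ranges of $\kappa$ give $F\ge m\cF(t_*)-o(m)$ in probability. Conversely, restrict the integral to a short interval of $t$ around $t_*$, which has prior weight $e^{-o(m)}$. Jensen's inequality and Eq.~(\ref{upper}) then give $\E F\le m\cF(t_*)+o(m)$. Since $\E e^{-F}=1$, the negative part of $F$ has mean at most one, and the two bounds together imply convergence in mean. The same reasoning applies to $F_{tm}$, so we have proved Eq.~(\ref{free}). Outside any interval around $t_*$, the function $\cF(t)$ exceeds its minimum by a fixed amount. The same bounds therefore make the posterior weight of these values exponentially small in $m$, which is our second claim.

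What about the estimate itself? Write Eq.~(\ref{exact}) for $N+1$ points, using the same $\cL$ and the fact that $N^{N+1}/\Gamma(N+1)=N^N/\Gamma(N)$. The extra point multiplies the integrand by precisely the function $\rho(x)$ of Eq.~(\ref{rho}). Thus $Q_{\rm est}$ is the posterior average of $\rho$ over $\kappa$ and $\phi_L$. Let an overbar denote this average restricted to $|t/t_*-1|\le\epsilon'$. The restriction discards an exponentially small weight, so $\int(\sqrt{Q_{\rm est}}-\sqrt{\bar\rho})^2$ is exponentially small. By Eqs.~(\ref{free}) and (\ref{integrand}), the restricted posterior is bounded by
\begin{equation}
e^{2\epsilon m}\,\pi(d\kappa)\,p_t(\chi)\,e^{-N\cD(\sigma\|\rho)/2}D\chi,
\end{equation}
with probability at least $1-2\epsilon$ for large $N$. Because $\omega''\le1$, any bounded function $v$ satisfies $vz-\omega(\chi+g)\le v^2/2-\omega(\chi+g-v)$. It follows that
\begin{equation}
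\int D\chi\;p_t\,e^{(v,z)_N}\le e^{\|v\|_N^2/2}\,\frac{Y(g-v)}{Y(0)}\le e^{\|v\|_N^2/2}.
\end{equation}
Jensen's inequality now gives $\frac N2\overline{\cD}+(v,\bar z)_N\le2\epsilon m+\frac12\|v\|_N^2$. Taking $v=\bar z$,
\begin{equation}
N\overline{\cD(\sigma\|\rho)}+\|\bar z\|_N^2\le4\epsilon m .
\end{equation}
Since $\cD$ is jointly convex and dominates the squared distance between square roots, we have $N\int(\sqrt{\bar\rho}-\sqrt{\bar\sigma})^2\le4\epsilon m$. But $\bar\sigma=P(1+\bar y)$ is known almost explicitly. We have $|\bar y|\le2\delta$, so that $4N\int(\sqrt{\bar\sigma}-\sqrt P)^2=[1+O(\delta)]\|\bar y\|_N^2$. If $u_*$ is the value of $u$ at $t_*$, then $\|\bar u-u_*\|_N\le A\epsilon'\|u_*\|_N$, and
\begin{equation}
\|\bar y-u_*\|_N\le(A\epsilon'+2\sqrt\epsilon)\sqrt m+o(\sqrt m).
\end{equation}
Finally, $\|u_*\|_N^2/m$ tends to $t_*\cE+O(\epsilon_K)$. As $\epsilon$, $\epsilon'$ and $1/K$ can be made arbitrarily small, the triangle inequality proves Eq.~(\ref{error}).

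It is instructive to see what these results say about the free field, $\alpha=1$. In one dimension $\kappa=\ell$ and $c=1/4$, so that
\begin{equation}
\ell_*=N^{1/3}\left[\frac{(1/4)\int dx\,P^{1/2}}{\int dx\,(\partial_x\ln P)^2}\right]^{2/3}.
\end{equation}
This establishes the scaling found in Ref.~\cite{bcs}, but with $1/4$ in place of the $5/8$ given there \cite{five}. In two dimensions $c=1/8\pi$, and with $\cE=\int d^2x\,(\nabla\ln P)^2$ we find
\begin{equation}
\kappa_*=\sqrt{\frac N{4\pi\cE}},\qquad F\simeq\sqrt{\frac{N\cE}{4\pi}},\qquad
\int d^2x\,\big(\sqrt{Q_{\rm est}}-\sqrt P\big)^2\simeq\frac18\sqrt{\frac\cE{\pi N}} .
\end{equation}
Here there is no cutoff, the prior does not depend on $N$, and $Z_\kappa$ is a correlation function of Liouville type. The length $\ell$ has disappeared from the action, and the data select a dimensionless coupling instead. Every distribution in the ensemble is singular, yet the average converges to $P$ with $\mu=1/4$. In three dimensions $c=1/24\pi$ and
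\begin{equation}
\kappa_*=N^{3/5}\left[\frac{\int d^3x\,P^{3/2}}{8\pi\cE}\right]^{2/5},
\end{equation}
so that $\mu=1/5$. The answer is the same for every cutoff with $N^{1/5}\ll\Lambda\lesssim N^{3/5}$, a range that extends far beyond the inverse spacing $N^{1/3}$ between samples.

Why does the divergence of the field do no harm? Each mode contributes $\frac12\ln(1+\nu)$ to the Occam factor, and the sum of these terms does diverge with the cutoff when $2\alpha\le D$. But each mode also fits a little of the noise, which returns $\nu/2(1+\nu)$. At small $\nu$ the two cancel to first order, leaving $\nu^2/4$. A mode that is too weak to be resolved is seen only through correlations between pairs of samples. Equation (\ref{key}) is what turns this cancellation into a bound on the interacting theory.

Some limits should be kept in view. Our results concern a fixed positive density in a finite box, and we have not treated tails or zeros. For $2\alpha<D$ we need the cutoff to obey Eq.~(\ref{window}), and do not remove it at fixed $N$. At $D=4\alpha$ the coefficient $c$ diverges, and we make no claim at or beyond this point. The exponent $\mu=\alpha/(2\alpha+D)$ is the minimax exponent for densities with $\alpha$ derivatives \cite{minimax}, but Eq.~(\ref{error}) shows that it does not improve when $P$ happens to be smoother. This saturation is familiar from linear problems \cite{linear}, and other priors avoid it \cite{adapt}.

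Within these limits, the dimension up to which a given action is known to learn has doubled. Since $\E F$ is the sum of the expected Kullback--Leibler errors made in predicting each sample from those before it, Eq.~(\ref{free}) also gives the total cost of learning, $\E F\simeq(1+s)\kappa_*\cE/2s$. This cost is a vanishing fraction of $N$ even when the prior is so rough that it contains no densities.

\begin{thebibliography}{99}

\bibitem{bcs}
W. Bialek, C. G. Callan, and S. P. Strong, Phys. Rev. Lett. {\bf 77}, 4693 (1996). Our field has the opposite sign to theirs.

\bibitem{nb}
I. Nemenman and W. Bialek, Phys. Rev. E {\bf 65}, 026137 (2002).

\bibitem{kinney}
J. B. Kinney, Phys. Rev. E {\bf 90}, 011301 (2014), arXiv:1312.6661. This work includes computations on a grid in two dimensions.

\bibitem{lgp}
T. Leonard, J. R. Stat. Soc. B {\bf 40}, 113 (1978); P. J. Lenk, J. Am. Stat. Assoc. {\bf 83}, 509 (1988).

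\bibitem{vv}
A. W. van der Vaart and J. H. van Zanten, Ann. Stat. {\bf 36}, 1435 (2008). For recent results in Sobolev norms see E. Dolera, S. Favaro, and M. Giordano, arXiv:2608.11130.

\bibitem{rs}
J. Rousseau and B. Szab\'o, Ann. Stat. {\bf 45}, 833 (2017).

\bibitem{linear}
G. Wahba, Ann. Stat. {\bf 13}, 1378 (1985); B. T. Szab\'o, A. W. van der Vaart, and J. H. van Zanten, Electron. J. Stat. {\bf 7}, 991 (2013); P. Serra and T. Krivobokova, arXiv:1411.6860. The combination $\ln(1+\nu)-\nu/(1+\nu)$ is the standard expression for the contribution of one mode in these Gaussian problems.

\bibitem{gmc}
J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9}, 105 (1985); R. Rhodes and V. Vargas, Probab. Surv. {\bf 11}, 315 (2014); A. Shamov, J. Funct. Anal. {\bf 270}, 3224 (2016); N. Berestycki, Electron. Commun. Probab. {\bf 22}, no. 27 (2017). If the covariance is $\gamma^2\ln(1/|x|)$ plus a continuous function, with $0<\gamma^2<2D$, then the normal ordered exponentials converge to a nonzero singular measure with mean $dx$, which satisfies Eq.~(\ref{shift}). In our case $\gamma^2=Dv_D/\kappa<D$, so $e^C$ is also integrable.

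\bibitem{high}
By Parseval's identity, $N^2\int H^2\le\tau^{-2}\sum_{|k|>K/\xi}|\xi k|^{-4\alpha}\le A\epsilon_Km$. For $s\ne1$ we have $|H|\le H(0)\le A$, using Eq.~(\ref{window}) when $s>1$, and hence $B_p\le A_pH^2$. For $s=1$ and $n\ge2$, the Hausdorff--Young inequality gives
$\int|H|^n\le\kappa^{-n}\big(\sum_{|k|>K/\xi}|k|^{-Dn/(n-1)}\big)^{n-1}\le(An/\kappa)^n(\xi/K)^D$.
Summing the exponential series, $\int B_p\le A_p\kappa^{-2}(\xi/K)^D$ for large $\kappa$. This is Eq.~(\ref{Hsmall}), since here $N=m^2$ and $\epsilon_K=K^{-D}$.

\bibitem{liouville}
F. David, A. Kupiainen, R. Rhodes, and V. Vargas, Commun. Math. Phys. {\bf 342}, 869 (2016). The semiclassical limit with a fixed number of insertions was established by H. Lacoin, R. Rhodes, and V. Vargas, arXiv:1903.08883; see also M. Gordina, E. Kopfer, and K.-T. Sturm, arXiv:2606.14443, where Eq.~(\ref{shift}) is combined with a correlation inequality to bound Laplace transforms of the chaos. Our problem has a growing number of random insertions, and Eq.~(\ref{key}) does not need $H$ to be pointwise positive.

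\bibitem{pairs}
The variance of $W(x)$ is at most $NP_{\max}\int H^2$. For $G$, let $H_1=H*P$, $H_0=\int PH_1$, and $\tilde H(x,x')=H(x-x')-H_1(x)-H_1(x')+H_0$. Then $G=\sum_{i<j}\tilde H(x_i,x_j)-\sum_iH_1(x_i)+NH_0/2$. The terms of the double sum are centered and uncorrelated, so its variance is at most $AN^2\int H^2=O(m)$. The rest has mean square $O(1)$, because $NH$ is a bounded operator.

\bibitem{weyl}
This is a limit theorem of the type proved by M. Kac, W. L. Murdock, and G. Szeg\H{o}, J. Ration. Mech. Anal. {\bf 2}, 767 (1953). The numbers $1/t\nu_j$, together with zero, are the eigenvalues of ${\sf P}^{-1}{\sf D}$. Here ${\sf P}$ is multiplication by $P$ followed by projection onto $V$, and ${\sf D}$ is diagonal in Fourier space with entries $|\xi k|^{2\alpha}$. The matrices ${\sf P}$, ${\sf P}^{-1}$ and ${\sf D}$ are bounded uniformly in $N$. If $P$ is a trigonometric polynomial, each factor of ${\sf P}$ shifts $k$ by a bounded amount, which changes ${\sf D}$ by $o(1)$, and only $o(m)$ wavevectors are near the boundary. So $1/m$ times the trace of any product of ${\sf P}$'s and ${\sf D}$'s tends to the integral of the corresponding product of $P(x)$ and $|q|^{2\alpha}$. Uniform approximation extends this to continuous $P$, and approximation of ${\sf P}^{-1}$ by polynomials in ${\sf P}$ extends it to powers of ${\sf P}^{-1}{\sf D}$. Convergence of these moments gives convergence of the eigenvalue distribution. By the minimax principle the ordered eigenvalues are at least the ordered values of $|\xi k|^{2\alpha}/P_{\max}$, which makes a logarithmic singularity uniformly integrable. The sums we use are monotone in $t$ and have continuous limits, so they converge uniformly on $[\tau,T]$.

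\bibitem{smooth}
Multiply the Fourier coefficients of $\ln P$ by $\vartheta(\xi k)$, where $0\le\vartheta\le1$ is smooth, radial, equal to one near the origin and zero outside the unit ball. The multipliers $\vartheta(q)$ and $|q|^{2\alpha}\vartheta(q)$ have integrable kernels, with integrals one and zero. Since $\ln P$ is continuous, $h$ and $y_0$ tend to zero uniformly. Also $\|h\|_N^2+\|y_0\|_N^2\le A_Tm\sum_k\min(1,|\xi k|^{2\alpha})\,|k|^{2\alpha}|\widehat{\ln P}_k|^2$, which is $o(m)$ by dominated convergence.

\bibitem{moments}
Any $v\in V$ obeys $\sup v^2\le(d+1)\int v^2$, so $\sum_jw_j(x)^2\le A_Km/N$. Applying the same bound to $v^2$, which has twice the bandwidth, gives $\sup v^4\le A_Km\int v^4$. For bounded coefficients $c_j$ let $k(x,x')=\sum_{j\geq1}c_jw_j(x)w_j(x')$, which is $O(m/N)$ and has zero mean under $P$ in each argument. Then $v(x)=\sum_jc_j\zeta_jw_j(x)=\sum_ik(x,x_i)$ has variance $O(m/N)$ and fourth moment $O(m^2/N^2)$. Hence $\E\sup v^4=O(m^3/N^2)=O(m^{1-2/s})$, which vanishes for $s<2$. Both $u$ and $\partial u/\partial t$ are of this form, so $u\to0$ uniformly in $x$ and $t$. Next, $\sum_jc_j\zeta_j^2=\sum_{i,i'}k(x_i,x_{i'})$. The terms with $i\neq i'$ have total variance at most $2\sum_jc_j^2=O(m)$, and those with $i=i'$ have total variance $O(m^2/N)$. Uniformity in $t$ follows because the sums in Eq.~(\ref{quad}) are monotone in $t$.

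\bibitem{bl}
H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976). We use two results for finite dimensional integrals. Integrating a log-concave function over some of its variables leaves a log-concave function (Pr\'ekopa's theorem). Reweighting a Gaussian by a log-concave function does not increase the absolute central moments, of order at least one, of any linear functional (their Theorem 5.1).

\bibitem{small}
Write $\chi=\lambda+\chi'$ with $\int\chi'=0$. After integration over $\lambda$, the distribution of $\chi'$ is the Gaussian prior times an even log-concave function. By Ref.~\cite{bl}, $\langle\chi'(x)^4\rangle\le3C_L^2$, where $C_L=\kappa^{-1}\sum_{0<|k|\le K/\xi}|k|^{-2\alpha}\le A_K(m^{-1}\ln m+m/N)$. As in note \cite{moments}, $\langle\sup\chi'^4\rangle\le A_KmC_L^2\to0$. If $\sup|\chi'|\le\delta/4$, then $N\int P\omega(\lambda+\chi')$ increases with $|\lambda|$ at a rate of at least $N\theta\delta/4$ for $|\lambda|\ge\delta/2$. The conditional probability of $|\lambda|>3\delta/4$ is then exponentially small in $N$.

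\bibitem{ggv}
S. Ghosal, J. K. Ghosh, and A. W. van der Vaart, Ann. Stat. {\bf 28}, 500 (2000).

\bibitem{five}
In units of $(N/\ell)^{1/2}\int P^{1/2}$, the determinant contributes $1/2$, the kinetic energy $\frac\ell2|u|_1^2$ contributes $1/8$, and the improvement in fit, $-\zeta(u)+\frac12\|u\|_N^2$, contributes $-3/8$. The first two terms alone give $5/8$.

\bibitem{minimax}
C. J. Stone, Ann. Stat. {\bf 8}, 1348 (1980); A. B. Tsybakov, {\it Introduction to Nonparametric Estimation} (Springer, New York, 2009).

\bibitem{adapt}
A. W. van der Vaart and J. H. van Zanten, Ann. Stat. {\bf 37}, 2655 (2009).

\end{thebibliography}
\end{document}
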